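\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\integers}{{\mathbb Z}}
\newcommand{\rationals}{{\mathbb Q}}

\begin{document}

\title{A short proof of the cusp transitivity theorem for hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give an elementary proof of the theorem of Ratcliffe and Tschantz that determines how many cusps a finite-volume hyperbolic 3-manifold can have when its isometries permute the cusps $k$-transitively, with $k\geq 3$. The restrictions come from the fact that a disk in the plane touches at most six nonoverlapping disks of its own size. All the examples come from one congruence construction, which is checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

A group acting on a set with at least $k$ elements is $k$-{\it transitive} if it is transitive on the ordered $k$-tuples of distinct elements. Throughout, a {\it manifold} is a connected, complete, cusped hyperbolic 3-manifold of finite volume, orientable or not. Following Vogeler \cite{V}, we say that a manifold is $k$-transitive if its isometry group is $k$-transitive on its cusps.

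Vogeler constructed 2-transitive manifolds with arbitrarily many cusps. He conjectured that $k$ is bounded, and that the number of cusps is bounded once $k\geq 3$. Ratcliffe and Tschantz \cite{R-T} settled both conjectures with the following sharp result.

\begin{theorem}\label{T:1}
A $k$-transitive manifold exists if and only if $1\leq k\leq 5$. Furthermore, there is a manifold with $n$ cusps that is
\begin{enumerate}
\item 5-transitive if and only if $n=5$,
\item 4-transitive but not 5-transitive if and only if $n=4$,
\item 3-transitive but not 4-transitive if and only if $n=3,5,6$ or $8$.
\end{enumerate}
\end{theorem}

Their proof, the only earlier one we know, takes the three cases in turn. It uses the finite subgroups of $\mathrm{GL}(2,\integers)$, Huppert's classification of the solvable 2-transitive groups, and an analysis of semilinear groups over the field of order 9 to exclude ten cusps. Their six examples are treated individually, with the help of earlier literature and SnapPy.

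We keep their starting point, which is to study the translations in the stabilizer of a cusp. We also use the classical identification of a permuted set with a regular normal subgroup (see \S 11 of \cite{W}). The remaining group theory is replaced in \S 3 by a count of shortest vectors, which makes no distinction between the values of $k$ or between torus and Klein bottle cusps. In \S 4 we construct all the required examples together. The construction also answers Question 1 of \cite{R-T}, as we explain in \S 5.

\section{Preliminary lemmas}

We use the following standard facts (see \cite{R}). Write a manifold as $M=U^3/\Gamma$, where $U^3$ is upper half-space, and let $N$ be the normalizer of $\Gamma$ in $\mathrm{Isom}(U^3)$. Then $\mathrm{Isom}(M)=N/\Gamma$, and this group is finite. The cusps of $M$ correspond to the $\Gamma$-orbits of parabolic fixed points. If $\infty$ is such a point, its stabilizer $\Gamma_\infty$ is a {\it plane crystallographic group}, that is, a discrete cocompact group of isometries of the boundary plane $E^2$.

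The translations in a plane crystallographic group $W$ form a normal subgroup $T$, which we regard as a lattice of vectors. If $w'\in\mathrm{O}(2)$ denotes the linear part of $w\in W$, then $wtw^{-1}=w'(t)$ for $t\in T$, and $w\mapsto w'$ embeds $W/T$ in $\mathrm{O}(2)$.

\begin{lemma}\label{L:1}
Let $C$ be a cusp of $M$, placed at $\infty$. Then $W=N_\infty$ is a plane crystallographic group that maps onto the stabilizer of $C$ in $\mathrm{Isom}(M)$.
\end{lemma}
\begin{proof}
The group $W$ consists of similarities of $E^2$ and contains $\Gamma_\infty$ with finite index. A similarity with a positive power in $\Gamma_\infty$ is an isometry, and so $W$ is crystallographic. If $g\in N$ stabilizes $C$, then $g\infty=\gamma\infty$ for some $\gamma\in\Gamma$. The element $\gamma^{-1}g$ lies in $W$ and induces the same isometry of $M$ as $g$.
\end{proof}

\begin{lemma}\label{L:2}
A set of plane vectors of length $\ell>0$ whose mutual distances are at least $\ell$ has at most six elements.
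\end{lemma}
\begin{proof}
Any two of the vectors make an angle of at least $60^\circ$.
\end{proof}

\section{On 3-Transitive Manifolds with at Least Six Cusps}

\begin{theorem}\label{T:2}
Let $M$ be a 3-transitive manifold with $n\geq 6$ cusps. Then $n=6$ or $8$, and an isometry that fixes three cusps fixes every cusp. In particular, $M$ is not 4-transitive.
\end{theorem}
\begin{proof}
Let $C$ be any cusp, let $W$ be as in Lemma \ref{L:1}, and let $T$ be its translation lattice. Then $W$ is 2-transitive on the set $X$ of the other $q=n-1\geq 5$ cusps.

The group $W/T$ permutes the shortest nonzero vectors of $T$. There are at most six of these by Lemma \ref{L:2}, and each is fixed by only two elements of $\mathrm{O}(2)$. Hence $|W/T|\leq 12<q(q-1)$, and so $T$ cannot act trivially on $X$. Suppose that $t\in T$ moves $y$ to $z\neq y$. For $w\in W$, the translation $wtw^{-1}$ moves $wy$ to $wz$, and these can be any two distinct points. Therefore $T$ is transitive on $X$.

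Take any $x\in X$, with stabilizers $W_x$ and $T_x$, and identify the group $T/T_x$ with $X$ by $t\mapsto t\cdot x$. For $w\in W_x$ we have
$$w\cdot(t\cdot x)=w'(t)\cdot x.$$
Thus $W_x$ acts on $T/T_x$ by automorphisms induced by orthogonal maps, and it is transitive on the nonzero cosets. This has two consequences.

First, all nonzero cosets have the same order, and so $q$ is a prime power by Cauchy's theorem. Second, the least length $\ell>0$ of a vector in a nonzero coset is the same for all of them. Choose a vector of length $\ell$ in each nonzero coset. The difference of two chosen vectors lies in a nonzero coset, and so has length at least $\ell$. Hence $q-1\leq 6$ by Lemma \ref{L:2}. Therefore $q=5$ or $7$.

Finally, the fixed points of any $w\in W_x$ form a subgroup of $T/T_x$, which has prime order. So if $w$ fixes a cusp other than $C$ and $x$, it fixes every cusp.
\end{proof}

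Theorem \ref{T:2} gives all the ``only if'' statements of Theorem \ref{T:1}. Indeed, a 3-transitive manifold has $3,4,5,6$ or $8$ cusps, and a 4-transitive manifold has $4$ or $5$ cusps. Hence $k\leq 5$, and $k=5$ forces $n=5$. An $(n-1)$-transitive group on $n$ points is $n$-transitive, which removes $n=5$ from (2) and $n=4$ from (3).

\section{Examples}

In this section, we prove the ``if'' statements of Theorem \ref{T:1}. Let $K$ be an imaginary quadratic field whose ring of integers $R$ is a principal ideal domain. We use the classical fact that $\mathrm{PSL}(2,R)$ is discrete, has finite covolume, and has $\hat K=K\cup\{\infty\}$ as its set of parabolic fixed points (see \cite{M-R}). The same is then true of every commensurable group.

Let $\pi$ be a prime of $R$, with residue field $F$ of order $q=|\pi|^2$. Let $\nu$ be either $1$ or a prime of $R$ that does not divide $6$. (Only Example 6 needs $\nu\neq1$.) Assume that
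\begin{enumerate}
\item[(a)] $\nu\equiv 1 \pmod \pi$,
\item[(b)] every nonzero element of $F$ is the residue of a unit of $R$,
\item[(c)] $\pi^2$ divides none of $2$, $3$, $\nu+1$.
\end{enumerate}
Let $\Lambda$ be the set of M\"obius transformations that have a matrix of the form
\begin{equation}\label{E:1}
g=\begin{pmatrix} ea & b\\ \nu c & ed\end{pmatrix},\qquad a,b,c,d\in R,\quad \det g=e\in\{1,\nu\}.
\end{equation}
Those with $e=1$ form a subgroup $\Lambda_0$ of finite index in $\mathrm{PSL}(2,R)$. Those with $e=\nu$ form the coset $\Lambda_0f$, where $f(z)=-1/(\nu z)$ is the Fricke involution. Conjugation by $f$ replaces $(a,b,c,d)$ with $(d,-c,-b,a)$, and so $\Lambda$ is a group commensurable with $\mathrm{PSL}(2,R)$. The conjugacy invariant $\tau=(\mathrm{tr}\,g)^2/\det g$ of the transformation (\ref{E:1}) is
\begin{equation}\label{E:2}
\tau=es^2,\qquad\hbox{where } s=a+d\in R.
\end{equation}

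Reducing fractions in lowest terms modulo $\pi$ gives a surjection $r$ from $\hat K$ to $\hat F=F\cup\{\infty\}$. By (a), reducing matrices gives a homomorphism $\rho:\Lambda\to\mathrm{PSL}(2,F)$, and $r(\lambda z)=\rho(\lambda)r(z)$. Let $\Gamma$ be the kernel of $\rho$.

\begin{theorem}\label{T:3}
The quotient $M=U^3/\Gamma$ is an orientable 3-transitive manifold with $q+1$ cusps, and $r$ identifies its set of cusps with $\hat F$.
\end{theorem}
\begin{proof}
As $\Gamma$ has finite index in $\Lambda$, the quotient is a manifold provided that $\Gamma$ has no elliptic element. Suppose that it has one, with matrix $g$ as in (\ref{E:1}). After a change of sign if necessary, $g\equiv I\pmod\pi$, and so $\pi^2$ divides
$$\det(g-I)=e+1-es.$$
Since the element is elliptic, $es^2$ lies in $R\cap[0,4)=\{0,1,2,3\}$. If $e=1$, then $s=0$ or $\pm1$, and $\det(g-I)$ is $1$, $2$ or $3$. If $e=\nu\neq 1$, then $s=0$ because $\nu$ does not divide $6$, and $\det(g-I)=\nu+1$. Both cases contradict (c).

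Next, $\Lambda$ is transitive on $\hat K$. Indeed, let $x/y$ be in lowest terms. If $\nu$ divides $y$, then $(x,y)$ is the first column of a matrix (\ref{E:1}) with $e=1$, and so $x/y\in\Lambda\infty$. Otherwise the same argument applies to $f(x/y)=-y/(\nu x)$.

Now suppose that $r(\lambda\infty)=r(\mu\infty)$ with $\lambda,\mu\in\Lambda$. Then $\rho(\lambda^{-1}\mu)$ fixes $\infty$. By (b), it equals $\rho(\sigma)$ for some $\sigma(z)=u^2z+b$ in $\Lambda_0$, with $u$ a unit. The element $\mu\sigma^{-1}\lambda^{-1}$ lies in $\Gamma$ and carries $\lambda\infty$ to $\mu\infty$. Hence the $\Gamma$-orbits in $\hat K$ are exactly the fibers of $r$.

For $b\in R$ and a unit $u$, the maps $z\mapsto z+b$, $z\mapsto uz$ and $f$ normalize $\Lambda$ and descend through $r$ to permutations of $\hat F$. They therefore normalize $\Gamma$ and induce isometries of $M$. By (b), these permutations generate $\mathrm{PGL}(2,F)$, which is 3-transitive on $\hat F$.
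\end{proof}

Let $\omega=(-1+\sqrt{-3})/2$. We apply Theorem \ref{T:3} to the following data, in which every ring $R$ is Euclidean.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
\hbox{Example} & K & \pi & \nu & q & \hbox{unit generating } F^* \\ \hline
1 & \rationals(\sqrt{-3}) & 2 & 1 & 4 & \omega \\
2 & \rationals(\sqrt{-2}) & 1+\sqrt{-2} & 1 & 3 & -1 \\
3 & \rationals(\sqrt{-7}) & (1+\sqrt{-7})/2 & 1 & 2 & 1 \\
4 & \rationals(i) & 2+i & 1 & 5 & -i\equiv 2 \\
5 & \rationals(\sqrt{-3}) & 3+\omega & 1 & 7 & -\omega\equiv 3 \\
6 & \rationals(\sqrt{-3}) & 2 & 3+2\omega & 4 & \omega
\end{array}
$$
Conditions (a) and (b) can be read from the table. For (c), the norm of $\pi^2$ is $q^2$, while each of $2$, $3$, $\nu+1$ has norm $4$, $9$ or $12$. So (c) could fail only in Examples 2 and 3, with $\pi^2=\pm q$. But there $\pi^2$ is not real.

Examples 1--5 are known principal congruence link complements \cite{B-G-R}, although we do not use this. Examples 1, 4 and 5 are the manifolds with the same numbers in \cite{R-T}, which draws on Thurston and Goerner for them.

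\vspace{.15in}
\noindent{\bf Example 1.} Complex conjugation normalizes $\Lambda$ and descends to the permutation of $\hat F=\{0,1,\omega,\omega^2,\infty\}$ that transposes $\omega$ and $\omega^2$. Hence it normalizes $\Gamma$. A 2-transitive permutation group that contains one transposition contains all of them. Therefore $M$ is 5-transitive with 5 cusps, and so it is $k$-transitive for every $k\leq 5$.

\vspace{.15in}
\noindent{\bf Example 2.} The manifold is 3-transitive with 4 cusps. Hence it is 4-transitive and not 5-transitive.

\vspace{.15in}
\noindent{\bf Examples 3, 4 and 5.} These manifolds are 3-transitive with $3$, $6$ and $8$ cusps. None is 4-transitive, by \S 3.

\vspace{.15in}
\noindent{\bf Example 6.} The manifold $M$ is 3-transitive with 5 cusps, and we must show that it is not 4-transitive. Here $\nu=2+\sqrt{-3}$ and $\overline\nu$ are nonassociate primes of norm $7$. As $\nu^2=1+4\sqrt{-3}$, the matrix
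$$\begin{pmatrix}\nu & 2\\ 2\nu\sqrt{-3} & \nu^2\end{pmatrix}$$
has determinant $\nu$, and it represents an element $\gamma\in\Gamma$ with $\tau=\nu(1+\nu)^2$.

An orientation-reversing element of the normalizer $N$ would conjugate $\gamma$ to an element of $\Gamma$ with the complex conjugate invariant $\overline\nu(1+\overline\nu)^2$. The prime $\overline\nu$ occurs to an odd power in this number, contrary to (\ref{E:2}). Hence $N$ preserves orientation.

For the group $W$ of Lemma \ref{L:1}, it follows that $W/T\subset\mathrm{SO}(2)$ is abelian, and so the commutator subgroup of $W$ lies in the abelian group $T$. Thus $W$ cannot map onto $S_4$, whose commutator subgroup is $A_4$. Therefore $W$ is not 3-transitive on the other four cusps, and $M$ is not 4-transitive. This completes the proof of Theorem \ref{T:1}.

\section{Final Remarks}

Question 1 of \cite{R-T} asks whether Example 1, the complement of the minimally twisted 5-link chain, is the only 5-transitive manifold. Theorem \ref{T:3} shows that there are infinitely many.

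Take $R=\integers[\omega]$, $\pi=2$ and $\nu=p$, where $p$ is any of the infinitely many rational primes congruent to $5$ modulo $12$. Then $p$ is prime in $R$, and (a), (b) and (c) hold. As $\nu$ is real, the argument of Example 1 shows that $M$ is 5-transitive. The group $\Lambda_0$ has index $p^2+1$ in $\mathrm{PSL}(2,R)$ and index $2$ in $\Lambda$. Here, as in Example 1, $\Gamma$ has index $60$ in $\Lambda$, because the reductions of $f$ and of the translations generate $\mathrm{PSL}(2,F)$. So the volume of $M$ is $(p^2+1)/2$ times that of Example 1, and no two of these manifolds are isometric.

Theorem \ref{T:2} applies to nonorientable manifolds, but all our examples are orientable. Question 2 of \cite{R-T}, on the existence of nonorientable examples, is not addressed here.

\end{document}
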